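\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\Zent}[1]{\mathbf{Z}(#1)}
\newcommand{\OO}{\mathbf{O}}

\begin{document}

\title[Point stabilizers]{Finite primitive groups and faithful representations of point stabilizers}
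\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group is the stabilizer of a point in some finite primitive permutation group if and only if it has a faithful irreducible complex representation. Thus every point stabilizer already occurs in an affine primitive group, and every core-free maximal subgroup of a finite group has cyclic centre. This answers, for finite primitive groups, a question asked by Smith for infinite ones.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $G$ be a primitive permutation group and let $H$ be the stabilizer of a point, so that $H$ is a core-free maximal subgroup of $G$. Which finite groups can play the role of $H$? Smith~\cite[Section~3]{Smith} asked this for infinite $G$. Here we answer the question for finite $G$; we know of no earlier statement or solution of this version.

Several restrictions on $H$ are known when $G$ is finite. It acts faithfully on at least one of its orbits (see~\cite{GS} and the comments preceding~\cite[Theorem~1.14]{DGPS}), and its order is bounded in terms of any non-trivial subdegree~\cite{CPSS}. When $G$ is almost simple, there are absolute bounds on the number of generators of $H$~\cite{BLS} and on the length of its derived series~\cite{MS}. These results do not decide whether a given abstract group is a point stabilizer.

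There is one obvious supply of examples. Suppose that $H$ has a faithful irreducible complex representation, and choose a prime $r\equiv 1\pmod{|H|}$. Then $H$ has a faithful irreducible module $V$ over $\mathbb{F}_r$, and $V\rtimes H$ is primitive on $V$ with point stabilizer $H$. Our main result says that there are no other examples.

\begin{theorem}\label{main}
For a finite group $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is the stabilizer of a point in a finite primitive permutation group;
\item $H$ is the stabilizer of a point in a finite primitive group of affine type;
\item $H$ has a faithful irreducible complex representation.
\end{enumerate}
\end{theorem}

By a theorem of Gasch\"utz~\cite{Gaschutz}, condition~(3) can be read off from the socle of $H$; see Lemma~\ref{gaschutz}. For instance, $C_3\times C_3$ is never a point stabilizer, and neither is the centreless group obtained by extending it by inversion. Both hypotheses on $G$ matter. Every finite group is a point stabilizer in a transitive action of some alternating group, and by an embedding theorem of Obraztsov~\cite[Theorem~35.1]{Olsh} the group $C_3\times C_3$ is maximal in an infinite simple group.

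We have just seen that $(3)$ implies $(2)$, and clearly $(2)$ implies $(1)$. In Section~\ref{sec:reduction} we deduce the remaining implication from the following special case.

\begin{theorem}\label{thrm:AS}
Every core-free maximal subgroup of a finite almost simple group has a faithful irreducible complex representation.
\end{theorem}

The proof depends on the classification of the finite simple groups, but lists of maximal subgroups are needed only for the sporadic groups and the Tits group. In a counterexample, $H$ has an elementary abelian normal subgroup whose centralizer in $G$ equals that of each of its maximal subgroups. Generation of groups of Lie type by centralizers of this kind was studied by Seitz~\cite{Seitz}, and it can fail over small fields. The maximality of $H$ allows us to treat all types and all fields together.

We record one consequence of Theorem~\ref{main}, which follows from Schur's lemma and Gasch\"utz's theorem.

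\begin{corollary}\label{cor}
Let $M$ be a maximal subgroup of a finite group and let $K$ be its core. Then $M/K$ has cyclic centre, and the socle of $M/K$ is generated by a single conjugacy class of $M/K$.
\end{corollary}

\section{Preliminary results}\label{preliminaries}
From now on all groups, other than algebraic groups, are finite. A \textit{hyperplane} of an elementary abelian $p$-group is a subgroup of index $p$.

\begin{definition}\label{def}
Let $Z$ be an elementary abelian normal $p$-subgroup of $H$. We call $Z$ \textit{overfull} if it is the direct sum of $d+1$ copies of an irreducible $\mathbb{F}_pH$-module $N$, where $d$ is the dimension of $N$ over the field $k=\End_H(N)$.
\end{definition}

A semisimple module is cyclic exactly when each irreducible module $N$ occurs in it at most $\dim_k N$ times. Hence Gasch\"utz's criterion can be stated as follows.

\begin{lemma}[\cite{Gaschutz}]\label{gaschutz}
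The following are equivalent: $H$ has a faithful irreducible complex representation; the socle of $H$ is generated by one conjugacy class of $H$; $H$ has no overfull subgroup.
\end{lemma}

\begin{lemma}\label{module}
Let $Z$, $N$, $k$ and $d$ be as in Definition~$\ref{def}$.
\begin{enumerate}
\item[(a)] Every hyperplane of $Z$ contains a minimal normal subgroup of $H$.
\item[(b)] If $h\in H$ centralizes a subgroup of index $p^2$ in $Z$, then $h$ acts on $Z$ as a scalar from $\mathbb{F}_p$.
\item[(c)] If some hyperplane of $Z$ is normal in $H$, then $|N|=p$. If $|N|=p$, then $|Z|=p^2$ and every subgroup of $Z$ is normal in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be a hyperplane. Composition with $Z\to Z/Y$ gives an additive map from $\Hom_H(N,Z)$, which has order $|k|^{d+1}$, to $\Hom(N,Z/Y)$, which has order $|k|^d$. A non-zero element of the kernel embeds $N$ in $Y$. This proves~(a).

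The subgroup $\cent Nh$ is a $k$-subspace of $N$, and $|Z:\cent Zh|=|N:\cent Nh|^{d+1}$. So in~(b) either $h$ acts trivially, or $|k|^{d+1}\leq p^2$. In the second case $|N|=p$, and~(b) follows. Part~(c) holds because every composition factor of $Z$ is isomorphic to $N$.
\end{proof}

By Lemma~\ref{gaschutz}, our task is to show that the following situation does not arise. We keep this notation until the end of the paper.

\begin{notation}\label{notation}
We let $G$ be a finite group, $H$ a core-free maximal subgroup of $G$, and $Z$ an overfull subgroup of $H$. The symbols $p$, $N$, $k$ and $d$ are as in Definition~\ref{def}.
\end{notation}

\begin{lemma}\label{basic}
We have $\norm GK=H$ whenever $1\neq K\unlhd H$. Moreover, $\cent GY=\cent GZ\leq H$ for every hyperplane $Y$ of $Z$.
\end{lemma}
\begin{proof}
The first statement holds because $H$ is maximal and core-free. By Lemma~\ref{module}(a), $Y$ contains a minimal normal subgroup $K$ of $H$, and so $\cent GY\leq\cent GK\leq H$. As $Z$ is a sum of copies of the module $K$, we have $\cent HK=\cent HZ$.
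\end{proof}

\section{A reduction to almost simple groups}\label{sec:reduction}
The division into cases below is the usual one from the O'Nan--Scott theorem~\cite{LPS}.

\begin{proposition}\label{reduction}
Theorem~$\ref{thrm:AS}$ implies Theorem~$\ref{main}$.
\end{proposition}
\begin{proof}
Assume Theorem~\ref{thrm:AS} and Notation~\ref{notation}; we seek a contradiction.

Suppose that $G$ has a normal subgroup $M\neq 1$ with $M\cap H=1$. By Lemma~\ref{basic}, $\cent MY=1$ for every hyperplane $Y$ of $Z$. In particular $p$ does not divide $|M|$. By coprime action~\cite[8.3.4]{KS}, the subgroups $\cent MY$ generate $M$, which is absurd.

Thus $G$ has no regular normal subgroup. It follows that $G$ has a unique minimal normal subgroup $M=T_1\times\cdots\times T_n$, where the $T_i$ are non-abelian simple, and that $\cent GM=1$ and $M\cap H\neq 1$. As $G=MH$, the group $H$ permutes the $T_i$ transitively. Let $R_i$ be the projection of $M\cap H$ to $T_i$.

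\smallskip
\noindent\textsc{Case $R_1=T_1$. }By Scott's lemma, $M\cap H$ is a direct product of full diagonal subgroups with disjoint supports. Since $M\not\leq H$, one of them, say $S$, has support $\Delta\subseteq\{T_1,\ldots,T_n\}$ with $|\Delta|\geq 2$. The abelian normal subgroup $Z$ of $H$ centralizes $M\cap H$, and hence acts on $\Delta$. Some hyperplane $Y$ of $Z$ is intransitive on $\Delta$: if $Z$ is transitive, take one containing a point stabilizer. The projection of $S$ to the product of the members of a $Y$-orbit on $\Delta$ is centralized by $Y$, but it is not contained in $M\cap H$. This contradicts Lemma~\ref{basic}.

\smallskip
\noindent\textsc{Case $1<R_1<T_1$. }The group $H$ normalizes $R_1\times\cdots\times R_n$, so by maximality this product is $M\cap H$. Lemma~\ref{basic} now gives $\norm{T_1}{R_1}=R_1$.

Suppose that $z\in Z$ does not normalize $T_1$. For $x\in R_1$, the element $x^{-1}x^z$ of $Z\cap M$ has $T_1$-coordinate $x^{-1}$. So $R_1$ is an abelian $p$-group. Being self-normalizing, it is a Sylow subgroup of $T_1$, contrary to Burnside's transfer theorem. Therefore $Z\leq H_1:=\norm H{T_1}$.

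Use bars for images in $\Aut(T_1)$. The group $\overline{H}_1\cap T_1$ contains and normalizes $R_1$, so it equals $R_1$. No $H_1$-invariant subgroup lies strictly between $R_1$ and $T_1$, because the product of its $H$-conjugates would be an $H$-invariant subgroup strictly between $M\cap H$ and $M$. Hence $\overline{H}_1$ is a core-free maximal subgroup of the almost simple group $T_1\overline{H}_1$, and it has a faithful irreducible character $\chi$.

Let $\lambda$ be a linear constituent of the restriction of $\chi$ to $\overline{Z}$. By Clifford's theorem, $\ker\lambda$ contains no non-trivial normal subgroup of $\overline{H}_1$. The preimage of $\ker\lambda$ in $Z$ has index at most $p$, so by Lemma~\ref{module}(a) it contains a minimal normal subgroup $K$ of $H$. Then $\overline{K}=1$. Thus $K$ centralizes $T_1$, and hence every $T_i$, contradicting $\cent GM=1$.
\end{proof}

In the remaining sections $G$ is almost simple with socle $T$.

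\section{Alternating and sporadic groups}\label{sec:altspor}

\begin{proposition}\label{alt}
The group $T$ is not $\Alt(m)$ with $m\geq 7$.
\end{proposition}
\begin{proof}
Suppose otherwise, and consider the action of $G\leq\Sym(m)$ on $m$ points.

If $H$ is intransitive, then $H=(\Sym(a)\times\Sym(m-a))\cap G$ with $a<m-a$. If $Z$ acts non-trivially on the larger orbit, then $(m,a,p)=(7,3,2)$ and $Z$ is the Klein four-group on that orbit. Otherwise $Z$ is an abelian normal subgroup of $\Sym(a)$, the group induced by $H$ on the smaller orbit. In both cases $Z$ is a minimal normal subgroup of $H$, a contradiction.

So $H$ is transitive. Choose a hyperplane of $Z$ containing the stabilizer in $Z$ of a point, and a minimal normal subgroup $K$ of $H$ inside this hyperplane. The $K$-orbits form a non-trivial system of imprimitivity for $H$ which properly refines the partition into $Z$-orbits. By maximality, $H$ is the full stabilizer in $G$ of this system, and so it has no other non-trivial system of imprimitivity. Hence $Z$ is transitive, and therefore regular. But then a second minimal normal subgroup of $H$ inside $Z$ yields a second system of imprimitivity.
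\end{proof}

\begin{proposition}\label{spor}
The group $T$ is neither a sporadic group nor the Tits group ${}^2F_4(2)'$.
\end{proposition}
\begin{proof}
Suppose otherwise. We use the information on these groups in~\cite{ATLAS} and~\cite[Section~5.3]{GLS}, and the lists of maximal subgroups in~\cite{ATLAS,Wilson}; only local subgroups are relevant.

Assume that $|N|=p$. Each of the $p+1$ subgroups of order $p$ in $Z$ has normalizer $H$ and centralizer $\cent GZ$. An element conjugating one of them to another would normalize $H$ and so lie in $H$, which is impossible. Thus $G$ has $p+1$ conjugacy classes of subgroups of order $p$ with centralizers of the same order. The centralizer orders in~\cite{ATLAS} show that this never happens.

So $|N|\geq p^2$. As $|G:T|\leq 2$, we have $Z\leq T$, and $|Z|\geq p^4$. Let $P$ be a Sylow $p$-subgroup of $H\cap T$. Since $\cent NP$ is a non-zero $k$-subspace of $N$, we get
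\[|Z\cap\Zent P|=|\cent NP|^{d+1}\geq |k|^{d+1}\geq p^3.\]
The centre of a Sylow $p$-subgroup of $T$ has rank at most $2$, unless $(T,p)$ is $(\mathrm{J}_1,2)$ or $(\mathrm{O'N},3)$. In the first case $|T|_2=8<|Z|$. In the second, $Z$ would be a Sylow $3$-subgroup of $T$, and the normalizer of such a subgroup acts irreducibly on it. Therefore $P$ is not a Sylow subgroup of $T$.

The maximal subgroups with $|\OO_p(H\cap T)|\geq p^4$ and with $p$ dividing $|T:H\cap T|$ are listed in Table~\ref{table}. Except when $T=\mathrm{B}$, no two non-cyclic $H$-chief factors of $\OO_p(H\cap T)$ have the same order, so $Z$ cannot exist. When $T=\mathrm{B}$, the module $N$ is a non-trivial irreducible module for $\PSL_5(2)$ over $\mathbb{F}_2$. Then $d\geq 5$ and $|Z|\geq 2^{30}$, whereas $\OO_2(H)$ is non-abelian of order $2^{30}$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|c|l||c|l|}\hline
$T$&$H\cap T$&$T$&$H\cap T$\\\hline
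$\mathrm{J}_3$&$2^4{:}(3\times\Alt(5))$&$\mathrm{Fi}_{22}$&$2^6{:}\Sp_6(2)$\\
$\mathrm{J}_4$&$2^{10}{:}\PSL_5(2)$&$\mathrm{HN}$&$2^6.\PSU_4(2)$\\
$\mathrm{HS}$&$2^4.\Sym(6)$&$\mathrm{Th}$&$3^5{:}2.\Sym(6)$\\
$\mathrm{Co}_2$&$(2^4\times 2^{1+6}).\Alt(8)$&$\mathrm{B}$&$[2^{30}].\PSL_5(2)$\\
$\mathrm{Ru}$&$2^6.\PSU_3(3).2$&$\mathrm{M}$&$5^4{:}(3\times\SL_2(25)){:}2$\\\hline
\end{tabular}
\medskip
\caption{The remaining subgroups in the proof of Proposition~\ref{spor}}\label{table}
\end{table}

\section{A reduction for groups of Lie type}\label{sec:lie}
We regard $\Alt(5)$, $\Alt(6)\cong\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(4)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. By Section~\ref{sec:altspor} and the classification, we may then add the following to Notation~\ref{notation}.

\begin{notation}\label{lienotation}
We have $T=\OO^{r'}(X^F)$, where $X$ is a simple algebraic group of adjoint type in characteristic $r$ and $F$ is a Steinberg endomorphism of $X$. We let $A$ be the group of automorphisms of the algebraic group $X$ that commute with $F$.
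\end{notation}

We need the following standard facts from~\cite[Section~2.5 and Proposition~4.9.1]{GLS}. The first is~\cite[Lemma~2.5.7]{GLS}, and it does not require $\OO^{r'}(X^F)$ to be simple.
\begin{enumerate}
\item[(A1)] A bijective endomorphism of $X$ that centralizes $\OO^{r'}(X^F)$ is a power of $F$.
\item[(A2)] Restriction embeds $A$ as a normal subgroup of $\Aut(T)$ with cyclic quotient. The group $X^F/T$ has order prime to $r$, and $A/X^F$ acts faithfully on the Dynkin diagram of $X$. If $A\neq X^F$, then $X$ is simply laced.
\item[(A3)] A subgroup of prime order $p$ of $\Aut(T)$ which is not contained in $A$ is generated by the restriction of a Steinberg endomorphism $F_0$ of $X$ with $F_0^p=F$.
\end{enumerate}

\begin{lemma}\label{rigid}
Let $L$ be a connected semisimple group in characteristic $r$ with a Steinberg endomorphism $\sigma$. If an automorphism $a$ of the algebraic group $L$ centralizes $\OO^{r'}(L^\sigma)$, then $a=1$.
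\end{lemma}
\begin{proof}
We may assume that $L$ is adjoint. The product of a $\sigma$-orbit of simple factors is the smallest product of factors containing the corresponding factor of $\OO^{r'}(L^\sigma)$, so it is $a$-invariant. Hence we may also assume that $L=L_0\times\cdots\times L_{m-1}$ with $L_i=\sigma^i(L_0)$ simple. Now $\OO^{r'}(L^\sigma)$ consists of the elements $(x,\sigma(x),\ldots,\sigma^{m-1}(x))$ with $x\in\OO^{r'}(L_0^{\sigma^m})$. If $a(L_0)=L_i$, then $a^{-1}\sigma^i$ fixes every such $x$, so by~(A1) it acts on $L_0$ as a power of $\sigma^m$. No positive power of $\sigma$ restricts to an isomorphism of algebraic groups on $L_0$. Therefore $i=0$ and $a$ is trivial on $L_0$. The same argument applies to every factor.
\end{proof}

\begin{proposition}\label{liereduction}
We have $Z\leq A$. Thus $Z$ is a group of algebraic automorphisms of $X$, and one of the following holds:
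\begin{description}
\item[Case~$(i)$] $p=r$;
\item[Case~$(ii)$] $p\neq r$.
\end{description}
\end{proposition}
\begin{proof}
Suppose that $Z\not\leq A$. By~(A2), $Z\cap A$ is a hyperplane of $Z$ which is normal in $H$. By Lemma~\ref{module}(c), $Z=\langle x,y\rangle$ has order $p^2$, with $1\neq x\in A$ and $y\notin A$. By~(A3), $y$ centralizes a subgroup $\OO^{r'}(X^{F_0})$ of $T$. By Lemma~\ref{basic}, so does $x$. This contradicts Lemma~\ref{rigid}.
\end{proof}

\section{{\bf Case}~$(i)$ of Proposition~\ref{liereduction}: defining characteristic}\label{casei}
Let $B$ be a Borel subgroup of $T$ and let $U=\OO_r(B)$. We recall the structure of $\Zent U$; see~\cite[Section~3.3]{GLS}. It is an irreducible $\mathbb{F}_rB$-module, unless $T$ is untwisted of type $B_n$, $C_n$ ($n\geq 2$) or $F_4$ with $r=2$, or of type $G_2$ with $r=3$. In these exceptional cases $\Zent U=U_\alpha\times U_\beta$, where $\alpha$ is the highest root, $\beta$ is the highest short root, and both root subgroups are irreducible $\mathbb{F}_rB$-modules.

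\begin{proposition}\label{defining}
Case~$(i)$ does not occur.
\end{proposition}
\begin{proof}
Suppose that $p=r$. By~(A2), a Sylow $p$-subgroup of $A/T$ has order at most $p$, so $Z\cap T\neq 1$. Hence $R:=\OO_p(H\cap T)\neq 1$, and $\norm TR=H\cap T$ by Lemma~\ref{basic}. By the Borel--Tits theorem~\cite[Corollary~3.1.5]{GLS}, $H\cap T$ is a parabolic subgroup of $T$. We may assume that it contains $B$.

We claim that $Z\leq T$. If not, then Lemma~\ref{module}(c) provides a normal subgroup $\langle x\rangle$ of $H$ of order $p$ with $\langle x\rangle\cap T=1$. Then $x$ centralizes $H\cap T$, and $x$ induces a non-trivial symmetry of the Dynkin diagram, which is simply laced. As $U$ contains a regular unipotent element, it lies in a unique maximal unipotent subgroup $\mathbf{U}$ of $X$. So $x$ acts linearly on the vector space $\mathbf{U}/[\mathbf{U},\mathbf{U}]$, and it permutes the simple root groups non-trivially. However, the image of $U$ spans this space and is fixed pointwise by $x$. This proves the claim.

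Now $\cent ZU$ is a $B$-submodule of $\Zent U$, and it is the direct sum of $d+1$ copies of $\cent NU\neq 0$. So we are in one of the exceptional cases, and $d=1$. Then $H$ acts on $Z$ by scalars from $k$, and $U$ acts trivially. It follows that $Z=U_\alpha\times U_\beta$ and that $B$ is irreducible on $N$. The scalars induced by $B$ therefore generate the field $k$, and every $B$-submodule of $Z$ is normal in $H$. By Lemma~\ref{basic}, $U_\alpha$ and $U_\beta$ have the same normalizer in $T$. This is false, because some simple reflection fixes exactly one of $\alpha$ and $\beta$.
\end{proof}

\section{{\bf Case}~$(ii)$ of Proposition~\ref{liereduction}: cross characteristic}\label{caseii}
In this section $p\neq r$. For $Y\leq Z$ we write $X_Y=\cent XY^\circ$. If a finite group of order prime to $r$ acts on a connected reductive group, then the identity component of the group of fixed points is reductive, and its Lie algebra consists of the fixed vectors~\cite[Propositions~A.8.10 and~A.8.12]{CGP}. In particular $X_Y$ is reductive, and it is stable under $F$ and $Z$.

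\begin{lemma}\label{tori}
We have $X_Z=1$. The groups $X_Y$, where $Y$ runs through the hyperplanes of $Z$, are tori and generate $X$.
\end{lemma}
\begin{proof}
The Lie algebra of $X$ is a sum of eigenspaces for $Z$, and each of them is fixed pointwise by some hyperplane. So the groups $X_Y$ generate $X$.

Let $Y$ be a hyperplane and let $L$ be the derived subgroup of $X_Y$. The subgroup $\OO^{r'}(L^F)$ of $T$ centralizes $Y$, and hence it centralizes $Z$ by Lemma~\ref{basic}. By Lemma~\ref{rigid}, $L\leq X_Z\leq X_Y$. Thus $X_Z$ is normal in every $X_Y$, and so in $X$. As $Z$ acts non-trivially on $X$, we get $X_Z=1$, and then $L=1$.
\end{proof}

Since $X$ is not abelian, there are hyperplanes $Y_1$ and $Y_2$ such that $X_{Y_1}$ and $X_{Y_2}$ do not commute. Put $W=Y_1\cap Y_2$ and $E=Z/W$. Then $|E|=p^2$ and $X_W$ is not a torus. We fix a simple factor $J$ of $X_W$, and we let $\overline{J}$ be the corresponding adjoint group.

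\begin{lemma}\label{typeA}
The group $Z$ normalizes $J$, and $\overline{J}\cong\PGL_p$. The action of $Z$ identifies $E$ with a self-centralizing subgroup of $\overline{J}$ whose preimage in $\SL_p$ is non-abelian.
\end{lemma}
\begin{proof}
If $z\in Z$ does not normalize $J$, then it permutes $p$ simple factors cyclically and centralizes a diagonal subgroup of their product. This is impossible, because $X_{\langle W,z\rangle}$ is a torus. So $E$ acts on $J$. By Lemma~\ref{tori}, $\cent JE$ is finite and $\cent Je^\circ$ is a torus for every $e\in E\setminus\{1\}$. In particular the action is faithful.

Let $\ell$ be the rank and $h$ the Coxeter number of $J$. The Lie algebra of $J$ is the direct sum of the fixed spaces of the $p+1$ subgroups of order $p$ in $E$. Therefore
\[(h+1)\ell=\dim J\leq (p+1)\ell,\]
and $h\leq p$. A Dynkin diagram with $h\leq p$ has no symmetry of order $p$, so $E\leq\overline{J}$. For $e\in E\setminus\{1\}$, the group $\cent{\overline{J}}e^\circ$ is a maximal torus of $\overline{J}$. It is normalized by $E$, and it does not contain $E$ because $\cent JE$ is finite. Hence $p$ divides the order of the Weyl group. This order is the product of the degrees, all of which are at most $h$. Thus $h=p$, and $J$ has type $A_{p-1}$.

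As $E$ lies in no torus, its preimage in $\SL_p$ is non-abelian, and hence irreducible. Taking commutators in $\SL_p$ defines a homomorphism from $\cent{\overline{J}}E$ to $\Hom(E,\Zent{\SL_p})$, which is injective by Schur's lemma. So $\cent{\overline{J}}E=E$.
\end{proof}

Let $m$ be the length of the $F$-orbit of $J$, let $J^*$ be the product of the members of this orbit, and put $K=\OO^{r'}((J^*)^F)$. Then $K\leq T$, and $K$ centralizes $W$. Write $\overline{J}^{F^m}=\PGL_p^\varepsilon(q)$, where $\varepsilon=1$ in the linear case and $\varepsilon=-1$ in the unitary case. The group $K$ is a central quotient of $\SL_p^\varepsilon(q)$, so
\[|\Zent K|\in\{1,p\}\quad\textrm{and}\quad\overline{K}:=K/\Zent K=\PSL_p^\varepsilon(q).\]
Since $Z$ commutes with $F$, we have $E\leq\PGL_p^\varepsilon(q)\leq\Aut(\overline{K})$, and $Z$ acts on $\overline{K}$ as $E$. The commutator of lifts to $\SL_p$ of two generators of $E$ is a non-trivial central element fixed by $F^m$. Hence $p$ divides $q-\varepsilon$.

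\begin{lemma}\label{nonscalar}
Some element of $\overline{K}$ normalizes $E$ and does not act on it as a scalar.
\end{lemma}
\begin{proof}
Suppose that $E$ is not a Sylow $p$-subgroup of $\overline{K}E$. Then some $p$-element of $\overline{K}E\setminus E$ normalizes $E$. By Lemma~\ref{typeA} it acts non-trivially, and hence not as a scalar. After multiplication by an element of $E$, it lies in $\overline{K}$.

Suppose that $E$ is a Sylow $p$-subgroup of $\overline{K}E$. As $p$ divides $q-\varepsilon$, the order of $\overline{K}$ is divisible by $4$ if $p=2$, and by $p^{p-1}$ if $p$ is odd. So $p\leq 3$, and $E$ is a Sylow subgroup of $\overline{K}$. The normalizer of a Sylow subgroup of order $4$ in $\PSL_2(q)$ is $\Alt(4)$, and that of a Sylow subgroup of order $9$ in $\PSL_3^\varepsilon(q)$, where $3$ divides $q-\varepsilon$, is $3^2{:}Q_8$; see~\cite[Section~6.5]{GLS}. Both act irreducibly on $E$.
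\end{proof}

The next proposition completes the proof of Theorem~\ref{thrm:AS}, and hence of Theorem~\ref{main}.

\begin{proposition}\label{cross}
Case~$(ii)$ does not occur.
\end{proposition}
\begin{proof}
Put $D=Z\cent TZ$. This is a non-trivial normal subgroup of $H$, so $\norm GD=H$. We construct an element of $\norm GD$ that violates Lemma~\ref{module}(b).

Let $P_1$ be the preimage in $K$ of $E\cap\overline{K}$, and let $x\in P_1$. Then $[x,Z]\leq\Zent K$, and $Z$ centralizes $\Zent K$ because $|\Zent K|$ divides $p$. So $z\mapsto[x,z]$ is a homomorphism from $Z$ to $\Zent K$, and $x$ centralizes a hyperplane of $Z$. By Lemma~\ref{basic}, $x$ centralizes $Z$. This proves that
\begin{equation}\label{eq1}
P_1\leq D.
\end{equation}

The group $D$ lies in $A$ and centralizes $W$, so it permutes the $F$-orbits of simple factors of $X_W$. Let $D_1$ be the stabilizer of the orbit of $J$; it normalizes $K$ and $P_1$. Let $g_1\in K$ map to the element $\overline{g}_1$ given by Lemma~\ref{nonscalar}. Then $g_1$ normalizes $P_1$. Each $c\in D_1$ induces an automorphism of $\overline{K}$ commuting with $E$, so $\overline{g}_1$ and $\overline{g}_1^{\,c}$ act in the same way on $E$. As $E$ is self-centralizing in $\overline{J}$, we obtain
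\begin{equation}\label{eq2}
g_1^{\,c}\in g_1P_1\quad\textrm{for every }c\in D_1.
\end{equation}

Choose a right transversal $c_1=1,c_2,\ldots,c_t$ for $D_1$ in $D$. The groups $K^{c_i}$ commute with one another, because they come from different $F$-orbits of simple factors. Set
\[g=g_1^{c_1}\cdots g_1^{c_t}\in T\quad\textrm{and}\quad P=P_1^{c_1}\cdots P_1^{c_t}.\]
Given $c\in D$, write $c_ic=d_ic_{\pi(i)}$ with $d_i\in D_1$ and $\pi\in\Sym(t)$. By~\eqref{eq2},
\[g^c=\prod_{i=1}^t\bigl(g_1^{d_i}\bigr)^{c_{\pi(i)}}\in gP.\]
By~\eqref{eq1} we have $P\leq D$. Hence $[g,D]\leq D$, and so $g\in H$.

In particular $g$ normalizes $Z$. It centralizes $W$, which has index $p^2$ in $Z$, and it acts on $K$ as $g_1$ does. So it acts on $Z/W=E$ as $\overline{g}_1$, which is not a scalar. This contradicts Lemma~\ref{module}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} T.~C.~Burness, M.~W.~Liebeck, A.~Shalev, Generation and random generation: from simple groups to maximal subgroups, \textit{Adv. Math.} \textbf{248} (2013), 59--95.

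\bibitem{CPSS} P.~J.~Cameron, C.~E.~Praeger, J.~Saxl, G.~M.~Seitz, On the Sims conjecture and distance transitive graphs, \textit{Bull. London Math. Soc.} \textbf{15} (1983), 499--506.

\bibitem{CGP} B.~Conrad, O.~Gabber, G.~Prasad, \textit{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \textit{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{DGPS} S.~Dolfi, R.~Guralnick, C.~E.~Praeger, P.~Spiga, Coprime subdegrees for primitive permutation groups and completely reducible linear groups, \textit{Israel J. Math.} \textbf{195} (2013), 745--772; arXiv:1109.6559.

\bibitem{Gaschutz} W.~Gasch\"utz, Endliche Gruppen mit treuen absolut-irreduziblen Darstellungen, \textit{Math. Nachr.} \textbf{12} (1954), 253--255.

\bibitem{GS} D.~M.~Goldschmidt, L.~L.~Scott, A problem of W.~A.~Manning on primitive permutation groups, \textit{Math. Z.} \textbf{161} (1978), 97--100.

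\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, \textit{The classification of the finite simple groups, Number~3}, Amer. Math. Soc., Providence, 1998.

\bibitem{KS} H.~Kurzweil, B.~Stellmacher, \textit{The theory of finite groups: an introduction}, Springer, New York, 2004.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \textit{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

\bibitem{MS} P.~Medina Capilla, L.~Sabatini, On the maximal subgroups of almost simple and primitive perfect groups, arXiv:2601.19443.

\bibitem{Olsh} A.~Yu.~Ol'shanskii, \textit{Geometry of defining relations in groups}, Kluwer, Dordrecht, 1991.

\bibitem{Seitz} G.~M.~Seitz, Generation of finite groups of Lie type, \textit{Trans. Amer. Math. Soc.} \textbf{271} (1982), 351--407.

\bibitem{Smith} S.~M.~Smith, Primitive permutation groups whose subdegrees are bounded above, arXiv:1201.0803.

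\bibitem{Wilson} R.~A.~Wilson, Maximal subgroups of sporadic groups, in \textit{Finite simple groups: thirty years of the Atlas and beyond}, Contemp. Math. \textbf{694}, Amer. Math. Soc., Providence, 2017, 57--72.

\end{thebibliography}

\end{document}
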